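\documentclass[aps,prl,onecolumn,showpacs,amsfonts,amsmath]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Onset and Lifetime of Charge Separation in Reheating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charge separation in a relativistic $O(2)$-symmetric scalar field is
studied analytically. The resonance problem of a homogeneous condensate is
solved in closed form for arbitrary mass, amplitude and charge. Unless the
charge is maximal there are exactly two instability bands, one of which
reaches down to zero momentum and redistributes charge. The two states of
maximal charge are thus the only stable condensates in a large volume. For a
field of unit mass and small amplitude $\epsilon$ we prove that a pattern
of oppositely charged domains with thin walls survives for times
$\epsilon^{-4+\gamma}$ in two and $\epsilon^{-3+\gamma}$ in three
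dimensions, for any $\gamma>0$, whereas the instability acts on the scale
$\epsilon^{-2}$. Throughout this period the charge spectrum obeys, in
integrated form, an infrared power law with exponent $d+1$.
\end{abstract}

\pacs{98.80.Cq, 11.10.Lm, 47.27.E-}
\maketitle

When inflation ends, the energy of the universe resides in a nearly
homogeneous oscillating field. Parametric resonance can transfer it quickly
to modes of nonzero momentum \cite{Resonance}, but the state so produced is
far from thermal. In scalar theories it approaches a nonthermal fixed point,
with power-law spectra and a slow self-similar evolution \cite{NTFP}. For the
$O(2)$ model, Gasenzer, Nowak and Sexty \cite{GNS} discovered in lattice
simulations what this stage looks like in position space. An initially
neutral field breaks up into long-lived domains of uniform positive and
negative charge, bounded by thin walls. At the same time a spectrum
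$k^{-\kappa}$ with $\kappa\simeq d+3/2$ appears in the infrared (IR).

Moore \cite{Moore} explained the preference for charged domains by noting
that circular orbits in field space store a given particle number at the
lowest energy, and he classified the resulting defects for $O(N)$ models.
Their dynamics has since been explored in further simulations
\cite{Defects}. The energy argument assumes that particle number is
approximately conserved, and it does not determine which modes grow, or how
fast. Exact growth rates are known for a neutral condensate, whose
fluctuations obey two decoupled Lam\'e equations \cite{Lame,GKLS}. At nonzero
charge the equations are coupled. They have been treated numerically
\cite{Co} and, close to circular motion, in a Mathieu approximation
\cite{Blue}.

Here we solve the coupled problem exactly, with no small parameter, and
deduce which condensates are nonlinearly stable. We then prove a lower bound
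on the lifetime of charge domains in the weakly relativistic regime and show
what the walls imply for the IR spectrum. To our knowledge neither the exact
solution at nonzero charge nor such a bound has been given before.

After the coupling has been absorbed into the field
$\Phi=(\Phi_1,\Phi_2)$, the equation of motion reads
\begin{equation}
 \left[\partial_t^2-\Delta+m^2+\Phi^2\right]\Phi=0,\qquad m^2\ge0 .
 \label{eom}
\end{equation}
For $m=0$ this is the equation simulated in \cite{GNS}, which in $d=3$
describes a radiation-dominated universe in conformal variables. For $m>0$ we
neglect the expansion. We work in a periodic box of volume $V=L^d$, $d=2,3$.
The energy $H$ is conserved, and so is the integral of the charge density
$\rho=\Phi\wedge\dot\Phi\equiv\Phi_1\dot\Phi_2-\Phi_2\dot\Phi_1$.

Consider first a homogeneous solution with energy density $E>0$ and charge
density $\rho$. The quantities $r=\Phi^2$ and $s=\dot r/2$ obey
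\begin{equation}
 s^2=-\tfrac12p(r),\qquad \dot s=2E-2m^2r-\tfrac32r^2,\qquad
 p(r)=r^3+2m^2r^2-4Er+2\rho^2 .
 \label{background}
\end{equation}
Thus $r$ oscillates with some period $T$ between turning points $a\le b$. The
roots $r_i$ of $p$ are $a$, $b$ and $-c$, where
\begin{equation}
 c=a+b+2m^2,\qquad 2\rho^2=abc,\qquad 4E=c(a+b)-ab .
 \label{roots}
\end{equation}
The neutral inflaton has $a=0$, and circular motion has $a=b$. A fluctuation
$\delta$ of wave number $k$ satisfies
\begin{equation}
 \ddot\delta+(k^2+m^2+r)\,\delta+2\Phi\,(\Phi\cdot\delta)=0 .
 \label{lin}
\end{equation}

Our first result is the solution of Eq.~(\ref{lin}) for $0<a<b$. Define
constants $Y$, $R$ and $\nu$ by
\begin{equation}
 k^2=3m^2+\frac{12E}{Y}+\frac{9\rho^2}{Y^2},\qquad
 R=\frac{9Y^2-(8k^2+12m^2)Y-12E}{6k^2},\qquad
 \nu^2=Y-k^2-m^2-\frac R2 .
 \label{curve}
\end{equation}
Since $E\ge m|\rho|$, the first equation has two distinct real roots $1/Y$.
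Each admits two signs of $\nu$. \emph{For all but finitely many $k>0$, the
four functions}
\begin{equation}
 \delta=(\ddot w+k^2w)\,\Phi-2\dot w\,\dot\Phi,\qquad
 \frac{\dot w}{w}=v\equiv\frac{s+\nu(r+Y)}{r-R},
 \label{solution}
\end{equation}
\emph{form a basis of solutions. The growth rate is}
\begin{equation}
 \mu(k)=\max_Y\left|\re\nu\,\left\langle\frac{r+Y}{r-R}\right\rangle\right| ,
 \label{rate}
\end{equation}
\emph{extended by continuity to the exceptional $k$. It is positive if and
only if $0<k<k_c$ or $k_1<k<k_2$, where}
\begin{equation}
 k_c^2=\sqrt{a^2-ab+b^2}-\frac{a+b}2,\qquad
 k_1^2=\sqrt{a^2+ac+c^2}+\frac{c-a}2,\qquad
 k_2^2=\sqrt{b^2+bc+c^2}+\frac{c-b}2 .
 \label{edges}
\end{equation}
The brackets denote the average over a period, taken as a principal value if
$a<R<b$. In terms of complete elliptic integrals this average is
$1+(R+Y)\Pi(\alpha|\beta)/[(b-R)K(\beta)]$, with $\alpha=(b-a)/(b-R)$ and
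$\beta=(b-a)/(b+c)$.

To derive this, we use that $\Phi$ and $\dot\Phi$ span field space when
$\rho\ne0$. With $\delta=A\Phi+B\dot\Phi$, Eq.~(\ref{lin}) becomes
\[
 \ddot B+k^2B+2\dot A=0,\qquad \ddot A+(k^2+2r)A-2(m^2+r)\dot B=0 .
\]
The first equation is solved by $A=\ddot w+k^2w$, $B=-2\dot w$. The map
$w\mapsto\delta$ is injective for $k\neq0$, and the second equation turns
into
\begin{equation}
 w^{(4)}+(2k^2+4m^2+6r)\,\ddot w+k^2(k^2+2r)\,w=0 .
 \label{fourth}
\end{equation}
The form of $v$ in (\ref{solution}) is that of Hermite's ansatz for equations
with elliptic coefficients \cite{WW}. That it solves Eq.~(\ref{fourth}) can
be checked by algebra alone.

For $\{i,j,l\}=\{1,2,3\}$ let $f_i=Y^2+2(r_j+r_l)Y+3r_jr_l$. Inserting
$k^2Y^2=3m^2Y^2+12EY+9\rho^2$ and comparing powers of $Y$ with the help of
(\ref{roots}), one finds
\begin{align}
 2k^2Y^2(R-r_i)&=3(Y+r_i)^2f_i, \label{id1}\\
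 2k^2Y(R+Y)&=3(Y+r_1)(Y+r_2)(Y+r_3), \label{id2}\\
 Y^2\left(Y-k^2-m^2-\tfrac12r_i\right)&=\left(Y+\tfrac32r_i\right)f_i .
 \label{id3}
\end{align}
By (\ref{id1}) and (\ref{id3}), $4k^2Y^4\nu^2$ is a polynomial in $Y$ with
leading term $-3Y^6$ which is divisible by each $f_i$. The $f_i$ are pairwise
coprime, because $f_i-f_j=(r_j-r_i)(2Y+3r_l)$ and
$f_i(-3r_l/2)=-3r_l^2/4\ne0$. This gives the first of the relations
\begin{equation}
 \nu^2=-\frac{3f_1f_2f_3}{4k^2Y^4},\qquad \nu^2(R+Y)^2=-\tfrac12p(R),
 \label{factor}
\end{equation}
and the second follows from it with (\ref{id1}) and (\ref{id2}). As a
consequence,
\[
 X\equiv\frac{\nu^2(r+Y)^2-s^2}{r-R}
 =\nu^2(r+R+2Y)+\tfrac12(r^2+rR+R^2)+m^2(r+R)-2E
\]
is a polynomial in $r$. Differentiating $v$ we obtain
$\dot v+v^2-2\nu v=[\dot s+X-2\nu^2(r+Y)]/(r-R)=-W$, with $W=r+Y-k^2$. Hence
\begin{equation}
 \ddot w-2\nu\dot w+Ww=0 ,
 \label{second}
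\end{equation}
which also shows that $w$ is regular where $r=R$. We use (\ref{second}) to
eliminate the higher derivatives from (\ref{fourth}). The left-hand side,
divided by $w$, becomes
\[
 4[\nu(2r+Y-R)-s]\,v+W^2-(4\nu^2+2k^2+4m^2+6r)W-4\nu s-2\dot s+k^2(k^2+2r).
\]
The first term equals $4\nu s+4\nu^2(r+Y)+4X$. With $\nu^2$ from
(\ref{curve}) all dependence on $r$ and $s$ cancels. What remains is
$9Y^2-(8k^2+12m^2)Y-12E-6k^2R$, which is zero.

For the independence of the four solutions, let $k\to\infty$. Then
$Y\simeq\pm3|\rho|/k$ and $R+Y\simeq-Y/3$, so that $\nu/ik\to\sigma=\pm1$ and
$v-\nu\to x_\pm=(s\pm i|\rho|)/r$, with all four combinations of signs. The
vectors $(w,\dot w/ik,A/2ik,-\dot A/2k^2)/w$ tend to the four independent
vectors $(1,\sigma,\sigma x_\pm,x_\pm)$. The square of their determinant is
symmetric in the four solutions and therefore rational in $k^2$. It can thus
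vanish only at finitely many $k$.

Since $v$ is periodic, $w(t+T)=\xi w(t)$ with
$\ln|\xi|=T\langle\re v\rangle$. The term $s/(r-R)$ averages to zero, which
proves (\ref{rate}). If $\nu^2<0$ and $R+Y\neq0$, then $p(R)>0$ by
(\ref{factor}), so $R$ lies outside $[a,b]$ and $|\xi|=1$.

If $\nu^2>0$, then $|\xi|\ne1$. To see this, note that
$\delta(t+T)=\xi O\delta(t)$, where $O$ is the rotation with
$\Phi(t+T)=O\Phi(t)$. For $|\xi|=1$, multiplying (\ref{lin}) by $\bar\delta$
and integrating over a period leaves no boundary term, so $k^2$ must be real.
Near a point with $\nu^2>0$, however, $\xi$ is analytic in $k^2$ by
(\ref{second}), and it is real for real $k^2$. If it took the value $\pm1$,
it would either be constant or, by the open mapping theorem, take nonreal
values of modulus one nearby. In both cases $|\xi|=1$ would occur at nonreal
$k^2$, a contradiction.

It remains to locate $\nu^2>0$. By (\ref{id3}), the two zeros of $f_i$
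correspond to
\[
 k^2=-\tfrac12(r_j+r_l)\pm\sqrt{r_j^2-r_jr_l+r_l^2}\,.
\]
Only the upper sign gives $k^2>0$, and it yields the three values
(\ref{edges}). As a function of $1/Y$, $k^2$ is a parabola with its vertex at
$-2E/3\rho^2$, and each branch covers $k^2>0$ once. The zeros belonging to
$k_1$ and $k_2$ have $Y>0$ and lie on the rising branch. The zero belonging
to $k_c$ has $0<-Y<3ab/(a+b)<3\rho^2/2E$ and lies on the falling branch. On
both branches $\nu^2<0$ at large $k$, and by (\ref{factor}) its sign changes
exactly at these simple zeros. This completes the derivation.

For $m=0$, $b=1$ and $a\to0$, Eq.~(\ref{edges}) returns the Lam\'e bands
$0<k^2<1/2$ and $3/2<k^2<\sqrt3$ of \cite{GKLS}. In the opposite limit of
almost circular motion, $k_c^2\simeq3(b-a)^2/[4(a+b)]$. The IR band therefore
stays open for every noncircular orbit.

This has a nonlinear counterpart. \emph{A circular condensate is stable at
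all times, uniformly in the volume. For any other condensate, in a box with
$L>2\pi/k_c$, Eq.~(\ref{eom}) has a solution which approaches the condensate
exponentially as $t\to-\infty$ and which develops a nonuniform charge
density.} Arbitrarily small seeds can thus produce a fixed charge contrast,
in a time logarithmic in their size. For the neutral inflaton the total charge
of this solution vanishes, so that both signs appear.

Stability follows from the standard energy--charge method \cite{GSS}. Let
$\omega_0=\pm(m^2+a)^{1/2}$ and $\Phi^\perp=(-\Phi_2,\Phi_1)$. The quantity
\[
 h=\frac1V\int\Big[\tfrac12|\dot\Phi-\omega_0\Phi^\perp|^2
 +\tfrac12|\nabla\Phi|^2+\tfrac14(\Phi^2-a)^2\Big]
 =\frac1V\Big(H-\omega_0\int\rho\Big)+\frac{a^2}4
\]
is conserved and vanishes only on the circular orbit, which therefore has
maximal charge at given energy. Writing
$\rho-\omega_0a=\Phi\wedge(\dot\Phi-\omega_0\Phi^\perp)+\omega_0(\Phi^2-a)$
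shows that the mean of $|\rho-\omega_0a|$ remains $O(\sqrt h)$ for small $h$.

For $a<b$, the evolution over one period followed by $O^{-1}$ is a smooth map
of the energy space $H^1\times L^2$, with the condensate as a fixed point. Its
derivative is block diagonal in ${\bf k}$, and the blocks have norm $1+O(1/k)$
at large $k$. By (\ref{edges}) its spectrum outside the unit disc is a
finite, nonempty set of eigenvalues of finite multiplicity. For $a=0$ this is
the Lam\'e result \cite{Lame,GKLS}. The unstable manifold theorem \cite{HPS}
then provides a manifold, tangent to the growing modes, whose points converge
exponentially to the fixed point backwards in time. The charge fluctuation of
a mode obeys $\partial_t\delta\rho=-k^2\Phi\wedge\delta$. In the IR band this
does not vanish identically: for $a>0$ one has
$\Phi\wedge\delta=-2\rho\dot w$, and for $a=0$ the growing mode is
perpendicular to $\Phi$. Choosing the origin of time such that
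$\delta\rho\ne0$, we find points on the manifold with nonuniform $\rho$.

Having identified the two admissible bulk states, we turn to our second
result, which concerns their coexistence. Let $m=1$, $H=\epsilon^2V$ and
$L=\ell/\epsilon$, with $\epsilon$ small. For the neutral inflaton,
Eq.~(\ref{rate}) with $Y\to0$ gives $\mu\simeq k(\epsilon^2-k^2)^{1/2}/2$.
Charge separation hence sets in on the length scale $\epsilon^{-1}$ and the
time scale $\epsilon^{-2}$. We introduce
\[
 \omega=\sqrt{1-\Delta},\qquad \psi=\Phi+i\omega^{-1}\dot\Phi,\qquad
 n=\tfrac12|\psi|^2,\qquad \tilde\rho=\re\psi\wedge\im\psi ,
\]
so that $|\tilde\rho|\le n$, and define
\begin{equation}
 g=\frac1{\epsilon^4V}\int\Big[\tfrac12\bar\psi\cdot\omega(\omega-1)\psi
 +\tfrac14(n-\epsilon^2)^2+\tfrac18(n^2-\tilde\rho^2)\Big].
 \label{g}
\end{equation}
All three terms are nonnegative, and $k^2/2\le\omega(\omega-1)\le k^2$. The
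last two vanish together only for $n=|\tilde\rho|=\epsilon^2$. Small $g$
therefore means that the field is almost maximally charged in most of the
box. \emph{For every $\ell\ge1$, $M>0$ and $0<\gamma<1$ there is a constant $C$
such that, for sufficiently small $\epsilon$, every solution with $g(0)\le M$
satisfies}
\begin{equation}
 |g(t)-g(0)|\le C\epsilon^{\gamma/2}\qquad\text{for}\quad
 |t|\le\epsilon^{-(6-d)+\gamma}.
 \label{lifetime}
\end{equation}
No symmetry of the pattern is assumed, nor closeness to a stationary wall.

To leading order, $g$ is the energy of an immiscible two-component Bose gas
\cite{Timmermans}. The reduction of Eq.~(\ref{eom}) to nonlinear
Schr\"odinger equations is established for bounded $\epsilon^2t$ \cite{NR}.
Longer times have been reached for solutions which disperse in infinite space
\cite{Dispersing} and for special small solutions in one dimension
\cite{KAM}. Domain patterns belong to neither class. We therefore do not
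approximate the solution, but construct an almost conserved quantity, in the
spirit of normal forms and modified energies \cite{NormalForm}.

It suffices to treat smooth solutions and, by continuity in time, to prove
(\ref{lifetime}) under the assumption $g\le M+1$. Constants implied by
$\lesssim$ may depend on $\ell$, $M$ and $\gamma$. With
$\eta=\epsilon^{2-d/2}$ we have $\epsilon^4V=\ell^d\eta^2$ and
\[
 \|\psi\|_*\equiv\|\nabla\psi\|_2+\epsilon\|\psi\|_2\lesssim\eta .
\]
Let $\Psi$ be the function with Fourier coefficients
$|\psi_{\bf k}|+|\psi_{-\bf k}|$, and let $D$ be the multiplier $\min(1,k)$.
Sobolev's inequality gives
\begin{equation}
 \|\psi\|_q+\|\Psi\|_q\lesssim\epsilon^{1-d/q},\qquad
 \|D\Psi\|_q\lesssim\|D\Psi\|_{H^1}\lesssim\eta ,
 \label{sobolev}
\end{equation}
for $2\le q<\infty$ in $d=2$ and $2\le q\le6$ in $d=3$. A
momentum-conserving polynomial in the modes, with coefficients bounded by a
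product of radial weights $\prod_jb_j(k_j)$, is bounded by a multiple of
$\int\prod_j(b_j\Psi)$. In such a polynomial the second largest momentum is
always comparable to the largest, which we call $k_{\max}$.

The equation of motion is $\dot\psi=-i\omega\psi-i\omega^{-1}\Phi^2\Phi$.
Expand $U=\frac14\int(\Phi^2)^2$ into monomials in the modes of $\psi$
($\sigma_j=1$) and $\bar\psi$ ($\sigma_j=-1$). To each monomial assign
$S=\sum_j\sigma_j$ and $\Omega=\sum_j\sigma_j\omega_j$. Its time derivative
under the free evolution is $-i\Omega$ times itself. The particle number
$N=\frac12\int\bar\psi\cdot\omega\psi$ changes at the rate
$\dot N=-\int\Phi^2\Phi\cdot\im\psi$, which is $U$ with each monomial
multiplied by $iS$.

The number-changing quartic terms are never resonant:
\begin{equation}
 |\Omega|\ge\frac1{4\min_j\omega_j}\qquad\text{if }S\ne0 .
 \label{nonres}
\end{equation}
Indeed, for $\omega_1\le\omega_2$ one has
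$(\omega_1+\omega_2)^2-\omega({\bf k}_1+{\bf k}_2)^2
\ge2\omega_2(\omega_1-k_1)\ge\omega_2/\omega_1$, and hence
$\omega_1+\omega_2-\omega({\bf k}_1+{\bf k}_2)\ge1/(4\omega_1)$. For $|S|=2$
we apply this twice to the three legs of equal sign. If the remaining leg has
the lowest frequency, or if $|S|=4$, then $|\Omega|\ge2$.

Let $U_4$ be the sum of the monomials of $U$ with $S\ne0$, each multiplied by
$S/\Omega$. Its free evolution cancels $\dot N$. Thus $\dot N+\dot U_4$ is the
sextic polynomial obtained by inserting the nonlinear term into one leg of
$U_4$. Its coefficients contain the factor $S/(\Omega\omega_j)$, which is
bounded by (\ref{nonres}). They differ from their values at zero momentum by
$O(\min(1,k_{\max}^2))$.

These zero-momentum values are easily found. The part of $(\Phi^2)^2/4$ with
$S=0$ is its average over the phase of $\psi$, namely
$(3n^2-\tilde\rho^2)/8$. At zero momentum $U_4$ therefore has the density
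$(\Phi^2)^2/4-(3n^2-\tilde\rho^2)/8$. The nonlinear term leaves $\Phi$ and
$\tilde\rho$ unchanged there, and changes $n$ at the rate
$-\Phi^2\Phi\cdot\im\psi$. The resulting sextic density is
$\frac34n\Phi^2\Phi\cdot\im\psi$. This is the derivative of
$\frac3{16}n(\Phi^2)^2$ under $\dot\psi=-i\psi$. We accordingly define
$U_6=-\frac3{16}\int n(\Phi^2)^2$, evaluated on the part $\psi_<$ of the field
with $k\le1$, and obtain
\begin{equation}
 \frac{d}{dt}(N+U_4+U_6)=\mathcal R_6+\mathcal R_8 .
 \label{remainder}
\end{equation}
The coefficients of the sextic remainder $\mathcal R_6$ are
$\lesssim\min(1,k_{\max}^2)\lesssim\sum_{i\ne j}D(k_i)D(k_j)$. The octic one
obeys $|\mathcal R_8|\lesssim\|\psi_<\|_{10}^5\|\Phi\|_6^3
\lesssim\eta^2\epsilon^{6-d}$. In $d=3$ we have used here Bernstein's
inequality $\|\psi_<\|_{10}\lesssim\|\psi_<\|_6$.

The quantity in (\ref{remainder}) controls $g$. The terms of $U-U_4$ with
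$S\ne0$ carry the factor $|1-S/\Omega|\lesssim\min(k_{\max},k_{\max}^2)$, so
their sum is
$\lesssim\|\nabla\Psi\|_2\|D\Psi\|_6\|\Psi\|_6^2\lesssim\epsilon\eta^2$.
Moreover $|U_6|\lesssim\epsilon^2\eta^2$, and
$\int n=H-\frac12\|\nabla\psi\|_2^2-U=\epsilon^2V+O(\eta^2)$. Expanding the
square in (\ref{g}) then yields
\begin{equation}
 H-N-U_4-U_6=\epsilon^4V\left[g+\tfrac14+O(\epsilon)\right].
 \label{compare}
\end{equation}
In $d=2$, H\"older's inequality with $2/q'+4/q=1$ gives
$|\mathcal R_6|\lesssim\|D\Psi\|_{q'}^2\|\Psi\|_q^4
\lesssim\eta^2\epsilon^{4-8/q}$. Choosing $q=16/\gamma$ and integrating
(\ref{remainder}) proves (\ref{lifetime}) in two dimensions.

In $d=3$ the corresponding bound is $\eta^6=\eta^2\epsilon^2$, which only
reaches the time scale of the instability. We gain by averaging in time, and
claim that on any interval $I$ of length at most $L$,
\begin{equation}
 \Big|\int_I\mathcal R_6\,dt\Big|\lesssim\eta^6\ln^5L .
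 \label{averaged}
\end{equation}
Adding $1+|t|/L$ such intervals changes $g$ by
$O((\epsilon^2+\epsilon^3|t|)\ln^5L)$, which suffices for (\ref{lifetime}).

By Duhamel's formula, $\psi$ is on $I$ a superposition of free waves which are
switched on at different times. Their total $\|\cdot\|_*$ norm is
$\lesssim\eta+L\sup\|\Phi\|_6^3\lesssim\eta$. By multilinearity it is enough
to bound the sextic form by $\ln^5L$ for six free waves $u_j$ with
$\|u_j\|_*\le1$, integrated over a subinterval of $I$. For each monomial the
time integral is at most
\[
 \min\Big(L,\frac2{|\Omega|}\Big)\lesssim
 \sum_{\tau=L,\,L/2,\,L/4,\dots}\ \int_{-\tau}^{\tau}
 \Big(1-\frac{|t|}\tau\Big)e^{-i\Omega t}\,dt ,
\]
because each term on the right is nonnegative, and is of order $\tau$ when
$|\Omega|\tau\le2$. We may thus replace the initial Fourier coefficients of
the $u_j$ by their moduli, which preserves their norms, and are left with
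\begin{equation}
 \sum_\tau\int_{-\tau}^\tau dt\int|Du_1|\,|Du_2|\,|u_3u_4u_5u_6| .
 \label{sixwaves}
\end{equation}
The terms with $\tau<1$ add up to $O(1)$ by Sobolev's inequality.

For the other $O(\ln L)$ terms we use the Strichartz estimate on
$\mathbb R^3$ \cite{Strichartz},
\[
 \|e^{\pm i\omega t}f\|_{L^p_tL^q_x}\lesssim\|f\|_{H^{1/2+1/p-1/q}},
 \qquad \frac2p+\frac3q=\frac32,\quad p>2 .
\]
Taking $(p,q)=(4,3)$, and $(6,18/7)$ followed by Sobolev embedding, shows that
$\|u\|_{L^4_tL^3_x}+\|u\|_{L^6_{t,x}}\lesssim\|u(0)\|_{H^1}$ for free waves.
The same bound holds in the box for $|t|\le L$. To see this, one cuts off the
periodically extended Cauchy data outside a few copies of the box and uses the
finite speed of propagation.

Split $u=u_<+u_>$ at $k=1$. The waves $Du$ and $u_>$ have bounded $H^1$ norm,
and so are bounded in $L^6_{t,x}$. Decompose $u_<$ into the ball
$k\le\epsilon$ and $O(\ln L)$ dyadic shells. For a piece $u_\Lambda$ of outer
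radius $\Lambda$, Bernstein's inequality gives
$\|u_\Lambda\|_{L^4_tL^\infty_x}\lesssim\Lambda\|u_\Lambda\|_{L^4_tL^3_x}
\lesssim\Lambda\|u_\Lambda(0)\|_2\lesssim1$. Hence
$\|u_<\|_{L^4_tL^\infty_x}\lesssim\ln L$. Now insert
$|u_3u_4u_5u_6|\lesssim\sum_j(|u_{j<}|^4+|u_{j>}|^4)$ into (\ref{sixwaves}).
We place $Du_1$ and $Du_2$ in $L^\infty_tL^2_x$ for the first kind of term and
in $L^6_{t,x}$ for the second. Each $\tau$ contributes $O(\ln^4L)$. This
proves (\ref{averaged}), and with it (\ref{lifetime}).

We can now read off the persistence of the domains. Consider a neutral state
with $g(0)\le M/\ell$, where $M$ is fixed and $\ell$ is large. An example is
$\psi\propto(\cos\theta,i\sin\theta)$, normalised to $H=\epsilon^2V$, with
$\theta=\pm\pi/4$ in a smooth pattern of domains of size comparable to $L$ and
interpolated over a distance $1/\epsilon$. It is neutral if $\theta$ is odd
under a reflection. Small perturbations in the energy space, at the same
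energy and charge, qualify as well. For sufficiently small $\epsilon$,
Eq.~(\ref{lifetime}) keeps $g\le2M/\ell$. From here on the implied constants
do not depend on $\ell$.

\emph{At every time in the range (\ref{lifetime}) there is a function
$\chi({\bf x})=\pm1$, with an interface of area $\mathcal A$, such that}
\begin{equation}
 \frac1V\int\Big|\frac\rho{\epsilon^2}-\chi\Big|\lesssim\ell^{-1/2},\qquad
 \mathcal A\asymp L^{d-1},\qquad
 \frac{|\mathcal W|}{\mathcal A}\lesssim\frac1\epsilon ,
 \label{domains}
\end{equation}
\emph{where $\mathcal W$ is the wall region $|\tilde\rho|<\epsilon^2/2$.} The
symbol $\asymp$ denotes bounds in both directions. The charge histogram thus
has two narrow peaks of almost equal weight, and the mean wall thickness is
bounded independently of the domain size.

To prove this, note that
$(|\tilde\rho|-\epsilon^2)^2\le2(n-\epsilon^2)^2+2(n^2-\tilde\rho^2)$ has a
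mean of at most $16g\epsilon^4$. It follows that $|\mathcal W|\le64gV$ and
$\int_{\mathcal W}n\lesssim g\epsilon^2V$. As in the theory of phase
boundaries \cite{Modica}, we estimate
$\int_{\mathcal W}|\nabla\tilde\rho|
\le\|\psi\|_{L^2(\mathcal W)}\|\nabla\psi\|_2\lesssim g\epsilon^3V$. By the
coarea formula, some level surface of $\tilde\rho$ within $\mathcal W$ has an
area $\mathcal A\lesssim g\epsilon V\lesssim L^{d-1}$. Let $\chi=\pm1$ above
and below this level. Then
$\|\tilde\rho/\epsilon^2-\chi\|_2^2\lesssim gV$. Together with
$\|\rho-\tilde\rho\|_1\le\|\psi\|_2\|\nabla\psi\|_2\lesssim\epsilon^3\sqrt g\,V$
this gives the first bound in (\ref{domains}). Neutrality forces each sign of
$\chi$ to fill a fraction $1/2+O(\ell^{-1/2})$ of the box. The isoperimetric
inequality then implies $\mathcal A\gtrsim L^{d-1}$, and the last bound
follows.

The walls also fix the IR scaling. Sharp interfaces are expected to produce a
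Porod tail $k^{-(d+1)}$ \cite{Bray}, which was looked for but not seen in
\cite{Moore}. Let $\mathcal S_f(y)$ be the mean of
$|f({\bf x}+{\bf z})-f({\bf x})|^2$ over ${\bf x}$ and over
${\bf z}\in[-y/2,y/2]^d$, so that
$\mathcal S_f(y)\asymp\sum_{\bf k}|f_{\bf k}|^2\min(1,k^2y^2)$. \emph{For the
above states and times, and for $y=L/j\gg1/\epsilon$ with integer $j$,}
\begin{equation}
 \mathcal S_{\tilde\rho}(y)\asymp\epsilon^4\,\frac yL,\qquad
 \mathcal S_\psi(y)\gtrsim\epsilon^2\,\frac yL .
 \label{porod}
\end{equation}
Indeed, $\mathcal S_\chi(y)\lesssim y\mathcal A/V\lesssim y/L$. For a
two-valued function the mean squared difference is subadditive in ${\bf z}$,
so $j\mathcal S_\chi(L/j)\ge\mathcal S_\chi(L)\ge1$. Both
$\tilde\rho/\epsilon^2$ and $\tilde\rho/\max(n,\epsilon^2)$ differ from $\chi$
by $O(1/\ell)$ in mean square, which is negligible for $y\gg1/\epsilon$. The
second of these is a function of $\psi$ with Lipschitz constant
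$O(1/\epsilon)$, and (\ref{porod}) follows.

The first relation is the integrated form of
$|\tilde\rho_{\bf k}|^2\propto k^{-(d+1)}$. The second restricts the mode
occupations. Modes with $k>\epsilon$ add only $O(\epsilon^2/\ell)$ to
$\mathcal S_\psi$. An IR law
$|\psi_{\bf k}|^2\lesssim\epsilon^2(1+kL)^{-\kappa}$ with $\kappa>d+1$ can
therefore not hold uniformly in $\ell$. In these states an exponent such as
$d+3/2$ can describe only a limited range of scales.

We emphasise the different scope of the two results. The resonance solution
and the stability criterion hold at any amplitude, including the massless case
of \cite{GNS}. The lifetime bound requires a bare mass and a small amplitude,
and we do not claim that its exponents are optimal. We have not proved that
the instability evolves all the way to a state of small $g$. For this
intermediate stage, and for the lifetime of walls at $m=0$, the evidence
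remains numerical.

Charged condensates on noncircular orbits also occur in Affleck--Dine
baryogenesis \cite{AD} and in models of rotating axion fields. For a quartic
potential, resonance was found numerically to set in only beyond a critical
departure from circular motion \cite{Co}. Equation~(\ref{edges}) shows that
the pure quartic theory has no such threshold for the existence of growing
modes. Equation~(\ref{rate}) gives the rate to be compared with the time
available in a given cosmological history.

In summary, we have solved parametric resonance in the $O(2)$ model at
arbitrary charge and found that every condensate except the two maximally
charged ones is unstable towards a redistribution of charge. At small
amplitude, domains of these two states coexist, with thin walls and Porod
scaling, for a time that exceeds the growth time of the instability by a power
of $1/\epsilon$. It would be interesting to know whether an almost conserved
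quantity like (\ref{g}) exists when the mass is generated entirely by the
interaction.

\end{document}
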